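\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{defis}{Definitions}
\newtheorem*{exa}{Example}
\newtheorem*{remk}{Remark}
\newtheorem*{shyp}{Standing hypotheses}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\title{Contact Anosov flows that are not Finsler geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed negatively curved manifold of dimension at least $3$. We show that the standard contact structure of its unit cotangent bundle has an Anosov Reeb flow that is not conjugate, even by a homeomorphism, to the geodesic flow of any Finsler metric. This property survives small perturbations, finite covers and canonical time changes.

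As a consequence, a fiberwise starshaped domain of $T^*M$ with Anosov boundary need not be symplectomorphic to a Finsler codisc bundle.
\end{abstract}

\section{Introduction and Main Results.}

The geodesic flow of a closed manifold of negative curvature is uniformly hyperbolic \cite{An}, and it is the Reeb flow of a contact form. Flows with these two properties are called \emph{contact Anosov flows}. They are not all Riemannian: if the unit cotangent bundle is slightly deformed inside the cotangent bundle, its fibers remain convex and we get the geodesic flow of a Finsler metric, which is still Anosov. For a long time, no other source of examples was known.

\medskip
\noindent{\bf Question:} does every contact Anosov flow come from a Finsler metric?
\medskip

In dimension $3$, P.~Foulon and B.~Hasselblatt \cite{FH} answered negatively, by a surgery that changes the topology of the manifold and is specific to this dimension. In dimension $5$ and more, to our knowledge, the question has remained open: all the known examples are deduced from Finsler geodesic flows by finite quotients and by the time changes that we define below.

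The difficulty is that convexity is not a dynamical notion. A non-convex hypersurface of a cotangent bundle can be the image of a convex one by a Hamiltonian diffeomorphism, and then the two flows are the same. We need an obstruction that depends only on the flow and that is compatible with hyperbolicity.

\begin{defis}\leavevmode
\begin{itemize}
\item Two flows are \emph{conjugate} if a homeomorphism intertwines them. They are \emph{orbit equivalent} if a homeomorphism maps the oriented orbits of the first onto those of the second.
\item Let $\alpha$ be a contact form with Reeb field $X$. A \emph{canonical time change} of its Reeb flow is the Reeb flow of $a\alpha+\beta$, where $a>0$ is a constant and $\beta$ is a closed $1$-form such that $a+\beta(X)>0$.
\item Let $(\varphi_t)$ be a flow on a closed connected manifold, lifted to the universal cover, and let $g$ be a deck transformation. An \emph{axis} of $g$ is the orbit of a point $x$ such that $gx=\varphi_T(x)$ for some $T>0$. The flow has \emph{unique axes} if the identity has no axis and every other deck transformation has at most one.
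\end{itemize}
\end{defis}

\begin{exa}
Let $M$ be closed, connected, negatively curved and of dimension at least $3$. The universal cover of its unit tangent bundle is the unit tangent bundle of $\widetilde M$, and every non-trivial element of $\pi_1(M)$ translates exactly one oriented geodesic forward. So the geodesic flow has unique axes.
\end{exa}

We prove that the answer is negative in every odd dimension starting from $5$.

\begin{mainthm}
Let $\Sigma$ be a closed connected manifold of dimension $2m+1\geq5$, and let $\alpha_0$ be a contact form on $\Sigma$ whose Reeb flow is Anosov and has unique axes. Let $O\subset\Sigma$ be a non-empty open set.

Then there is a smooth path $(\alpha_\theta)_{\theta\in[0,1]}$ of contact forms with Anosov Reeb flows, equal to $\alpha_0$ outside $O$ and arbitrarily $C^1$-close to $\alpha_0$, with the following property. If $\alpha$ is $C^2$-close enough to $\alpha_1$, then its Reeb flow is not conjugate to the geodesic flow of any Finsler metric on any closed manifold. The same holds for all the canonical time changes of this flow and for all their finite covers.
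\end{mainthm}

The Finsler metrics in this statement are not assumed to be reversible or Anosov. When $\alpha_0$ comes from a metric, ``$C^1$-close'' cannot be improved to ``$C^\infty$-close'', by Gray's stability theorem and the openness of convexity. Our flows are orbit equivalent to the initial one, so we do not address the first of the following questions.

\medskip
\noindent{\bf Questions}
\begin{itemize}
\item In dimension at least $5$, is every contact Anosov flow orbit equivalent to a geodesic flow, up to finite covers?
\item Which Anosov Reeb flows on a unit cotangent bundle are conjugate to Finsler geodesic flows?
\end{itemize}

Here is how the theorem compares with earlier work.
\begin{itemize}
\item Y.~Benoist, P.~Foulon and F.~Labourie \cite{BFL} proved that a contact Anosov flow with smooth stable and unstable bundles is the geodesic flow of a locally symmetric space, up to finite covers and canonical time changes.
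\item Reeb flows on unit cotangent bundles that are not Finsler flows are obtained by creating a closed orbit of negative index (see \cite{FLS}), or by making the entropy small \cite{AASS}. In our examples the closed orbits stay hyperbolic along the whole path, so their indices do not change.
\item D.~Burago and S.~Ivanov \cite{BI} proved, in dimension at least $3$, that every $C^\infty$-small compactly supported symplectic perturbation of the lens map of a simple Finsler metric is again a Finsler lens map. We also insert a symplectic map in a flow box, but its derivative is large.
\item B.~Bramham and J.~de Pooter \cite{BP} extended the Morse--Gromov rigidity of negatively curved geodesic flows to a class of Reeb flows defined by coarse conditions. Our obstruction lives in an arbitrarily small flow box.
\item J.~Chaidez and O.~Edtmair \cite{CE} found starshaped domains of $\R^4$ that are dynamically convex but not symplectomorphic to convex domains. The next statement is a counterpart for cotangent bundles.
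\end{itemize}

\begin{cor}
Let $M$ be a closed connected negatively curved manifold of dimension at least $3$. Arbitrarily close to its unit codisc bundle for the Hausdorff distance, there is a smooth fiberwise starshaped domain $W\subset T^*M$ such that:
\begin{itemize}
\item the Reeb flow of $\partial W$ is Anosov and orbit equivalent to the geodesic flow of $M$;
\item this Reeb flow is not conjugate to any Finsler geodesic flow;
\item $W$ is not symplectomorphic, as a manifold with boundary, to the unit codisc bundle of any Finsler manifold.
\end{itemize}
\end{cor}

\subsection{Notations}
\begin{itemize}
\item Manifolds and forms are $C^\infty$. A Finsler metric is $C^\infty$ outside the zero section and strongly convex. Its distance $d$ need not be symmetric, and its unit tangent bundle is denoted by $SN$ if the manifold is $N$.
\item We always have $m\geq2$. A point of $\R^m\times\R^m$ is written $x=(\xi,\eta)$, and we set
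\[
z=z(x)=\xi+\eta .
\]
The open Euclidean ball of $\R^m$ with center $0$ and radius $R$ is $B_R$, and $e_1=(1,0,\dots,0)$.
\item For a contact Anosov flow $(\varphi_t)$ on $\Sigma$ with Reeb field $X$, we have $\ker\alpha=E^s\oplus E^u$, and $E^s$, $E^u$ are Lagrangian. We keep the same letters for the lifts to the universal cover $\widetilde\Sigma$, and $\dist$ is the distance of a lifted Riemannian metric.
\item We use the following classical facts, for which we refer to \cite{FiH}.
\begin{enumerate}
\item[(A1)] The bundles $E^s\oplus\R X$ and $E^u\oplus\R X$ are tangent to continuous foliations with smooth leaves, the weak stable and weak unstable foliations. A smooth time change of an Anosov flow is Anosov and has the same weak foliations.
\item[(A2)] A vector field that is $C^1$-close to an Anosov one is Anosov and orbit equivalent to it, and its invariant bundles are $C^0$-close to the initial ones.
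\item[(A3)] A closed pseudo-orbit of an Anosov flow with small enough jumps is uniformly close, after reparametrization, to a closed orbit. If the flow preserves a volume, as a Reeb flow does, its closed orbits are dense.
\end{enumerate}
\end{itemize}

\subsection{A reduction to minimizing geodesics}

Unique axes are preserved by orbit equivalences and by finite covers. Their role is to leave only one kind of Finsler metric to exclude.

\begin{lemma}\label{Lmin}
Suppose that a contact Anosov flow with unique axes on $\Sigma^{2m+1}$ is conjugate to the geodesic flow of a closed Finsler manifold $N$. Then $\dim N=m+1$, and every geodesic of $\widetilde N$ is minimizing.
\end{lemma}

\begin{proof}
The dimension is given by invariance of domain. As $m\geq2$, the universal cover of $SN$ is $S\widetilde N$. The geodesic flow has unique axes and dense closed orbits.

Let $\gamma$ be a lift of a closed geodesic, with $g\gamma(t)=\gamma(t+T)$, and let $k\geq1$. Then $\gamma$ is an axis of $g^k$, so $g^k$ is not the identity. A shortest closed curve in the free homotopy class of $g^k$ lifts to an axis of $g^k$, which has to be $\gamma$. As $\gamma$ is not periodic, this shortest length is $kT$. Hence $d(\gamma(t),\gamma(t+kT))=kT$ for all $t$ and $k$, and $\gamma$ is minimizing. The minimizing geodesics form a closed set, which we have just shown to be dense.
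\end{proof}

\subsection{Plan of the article}

Take a small cross-section of the flow, with coordinates in which $\xi$ labels the past of an orbit and $\eta$ its future. If the flow comes from a Finsler metric, the orbits that pass over a given point of $\widetilde N$ draw an $m$-dimensional subset of the section. When the point travels along a geodesic, this subset turns continuously from $\{\xi=0\}$ to $\{\eta=0\}$. The triangle inequality forces it to be monotone for a cost function $c(\xi,\eta)$ that is read on the contact form. We will find a cost for which such a turn is impossible.
\begin{itemize}
\item Section \ref{Scost} constructs this cost; it involves no dynamics.
\item Section \ref{Sfib} shows that a flow with a cross-section modelled on this cost is not a Finsler flow.
\item Section \ref{Sflow} creates such a cross-section without losing hyperbolicity, and proves the theorem and its corollary.
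\end{itemize}

\section{Construction of a cost function with no intermediate monotone set.}\label{Scost}

\subsection{Monotone sets and spanning sets}

\begin{defis} Let $c:\R^{2m}\to\R$ be continuous and let $\delta\geq0$.
\begin{itemize}
\item A set $L\subset\R^{2m}$ is \emph{$(c,\delta)$-monotone} if, for every $k\geq1$ and all points $(\xi^i,\eta^i)\in L$ indexed by $i\in\Z/k\Z$,
\begin{equation}\label{cyc}
\sum_i c(\xi^i,\eta^{i+1})\leq\sum_i c(\xi^i,\eta^i)+k\delta .
\end{equation}
\item A continuous map $\Phi:\R^{2m}\to\R^m$ is \emph{admissible} if $\Phi(x)=z(x)$ whenever $|z(x)|\geq3$.
\item A compact set $L\subset\R^{2m}$ is \emph{spanning} if every admissible map has a zero on $L$.
\end{itemize}
\end{defis}

For $\delta=0$, the first notion is the cyclical monotonicity of Rockafellar \cite{Ro} and of optimal transport. The use of $z$ as a parameter on monotone sets goes back to Minty \cite{Mi}. For $k=2$, inequality \eqref{cyc} reads
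\begin{equation}\label{two}
c(\xi,\eta)+c(\xi',\eta')-c(\xi,\eta')-c(\xi',\eta)\geq-2\delta .
\end{equation}

\begin{remk}
If the closed ball with center $z_0$ and radius $2\rho$ lies in $B_3$, there is a homeomorphism $h_{z_0}$ of $\R^m$ that is the identity outside $B_3$ and equals $z\mapsto z-z_0$ on this ball: take the time-one map of a cut-off of the constant vector field $-z_0$. The map $h_{z_0}\circ z$ is admissible. Hence $z(L)\supset B_3$ for every spanning set $L$.
\end{remk}

For the cost $\xi\cdot\eta$, the subspaces $\{\eta=s\xi\}$, $s\in[0,\infty]$, are monotone and join $\{\eta=0\}$ to $\{\xi=0\}$. We now destroy all the intermediate positions.

\begin{proposition}\label{Pcost}
There are $\delta>0$ and a smooth function $P$ with compact support in $\{|x|<5\}$ such that the costs $c_\theta=\xi\cdot\eta+\theta P$ and $c=c_1$ have the following properties.
\begin{enumerate}
\item[(a)] For every $\theta\in[0,1]$, the matrix $\partial_\xi\partial_\eta c_\theta$ is everywhere invertible.
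\item[(b)] Any two points of a $(c,\delta)$-monotone set satisfy
\[
(\xi-\xi')\cdot(\eta-\eta')\geq-10^{-4}\qquad\text{and}\qquad|x-x'|\leq|z-z'|+\tfrac1{50}.
\]
\item[(c)] A spanning $(c,\delta)$-monotone set that contains $0$ has no point such that $z=e_1$ and $\frac13\leq\eta_1\leq\frac23$.
\end{enumerate}
\end{proposition}

It is well known that a cost satisfying (a) may have discontinuous optimal maps, see Loeper \cite{Lo}. Property (c) is of a different kind, since it excludes a whole range of monotone sets. We obtain it by adding fast oscillations in a direction that does not change the determinant in (a), as one does in convex integration \cite{Gr}.

\subsection{An oscillating cost}

We split $B_3$ into
\[
U_+=\{z\in B_3;\ |z_1-z_2|<1\}\qquad\text{and}\qquad U_-=\{z\in B_3;\ |z_1-z_2|>1\},
\]
up to a negligible set. For every integer $j\geq2$, choose smooth functions $\chi_j^+,\chi_j^-:\R^{2m}\to[0,1]$ with disjoint compact supports in $\{|x|<5\}$, such that
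\[
\chi_j^+=1\ \text{ on }\ \{|x|\leq4,\ |z_1-z_2|\leq1-\tfrac1j\},\qquad
\chi_j^-=1\ \text{ on }\ \{|x|\leq4,\ |z_1-z_2|\geq1+\tfrac1j\}.
\]
For a number $r=r_j\in(0,1/j)$, we put $\delta_j=r^9$ and
\[
P_j=r^8\Big(\chi_j^+\,\sin\frac{\xi_1}{r^5}\,\sin\frac{\eta_2}{r^5}+\chi_j^-\,\sin\frac{\xi_2}{r^5}\,\sin\frac{\eta_1}{r^5}\Big).
\]

We have $\partial_\xi\partial_\eta P_j=D+E$, where $D$ collects the terms in which $\chi_j^\pm$ is not differentiated. At every point, $D$ has at most one non-zero entry, which is off the diagonal. So $D^2=0$. Moreover $\|D\|\leq r^{-2}$ and $\|E\|\leq C_jr^3$, where $C_j$ does not depend on $r$. Hence
\[
\|(I+\theta D)^{-1}\theta E\|=\|(I-\theta D)\theta E\|\leq2C_jr .
\]
We fix $r_j$ so that $2C_jr_j<1$. Then (a) holds for $P_j$.

Write $c^j=\xi\cdot\eta+P_j$. As $|P_j|\leq r^8$, inequality \eqref{two} shows that two points of a $(c^j,\delta_j)$-monotone set satisfy $(\xi-\xi')\cdot(\eta-\eta')\geq-6r^8$. Since $|x-x'|^2=|z-z'|^2-2(\xi-\xi')\cdot(\eta-\eta')$, we get
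\begin{equation}\label{lip}
|x-x'|\leq|z-z'|+4r^4 .
\end{equation}
So (b) holds for large $j$. It remains to prove that (c) holds for large $j$.

\subsection{The limit of the monotone sets}

Suppose that (c) fails for infinitely many $j$, and let $L_j$ be a corresponding set. We may replace $L_j$ by $L_j\cap\{|z|\leq3\}$, which is still spanning. By \eqref{lip}, it then lies in $\{|x|\leq3+4r^4\}$. Along a subsequence, $L_j$ converges for the Hausdorff distance to a compact set $L_\infty$.

The set $L_\infty$ is $(\xi\cdot\eta,0)$-monotone and $z(L_\infty)=\overline B_3$. By \eqref{lip},
\[
L_\infty=\{(z-u(z),u(z));\ z\in\overline B_3\}
\]
for a $1$-Lipschitz map $u=(u_1,\dots,u_m)$, and
\begin{equation}\label{conv}
\lim_{j\to\infty}\ \sup_{x\in L_j}|\eta-u(z)|=0 .
\end{equation}
Our assumption on $L_j$ gives
\begin{equation}\label{middle}
u(0)=0\qquad\text{and}\qquad\tfrac13\leq u_1(e_1)\leq\tfrac23 .
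\end{equation}

For a cycle of points of $L_\infty$ we have $\sum\eta^{i+1}\cdot(\xi^i-\xi^{i+1})\leq0$. We also have $\sum\eta^{i+1}\cdot(\eta^i-\eta^{i+1})=-\frac12\sum|\eta^i-\eta^{i+1}|^2\leq0$. Adding these inequalities gives $\sum u(z^{i+1})\cdot(z^{i+1}-z^i)\geq0$. So the integral of $u\cdot dz$ along every polygonal loop is non-negative, and then zero by reversing the loop. Thus $u$ is a gradient, and the matrix $Du=(u_{ik})$ is symmetric almost everywhere. By \eqref{two}, $(v-Du\,v)\cdot Du\,v\geq0$ for all $v$. Hence
\begin{equation}\label{zeroone}
0\leq Du\leq I\qquad\text{almost everywhere.}
\end{equation}

The oscillations disappear in the limit, but they leave a constraint on $Du$. To find it, we use the linear map
\[
\Gamma:\R^{2m}\to\R^m,\qquad\Gamma(x)=(\xi_1,\eta_2,z_3,\dots,z_m).
\]

\begin{lemma}\label{Lsmall}
If $K\subset U_+$ is compact, the Lebesgue measure of $\Gamma(L_j\cap\{z\in K\})$ tends to $0$.
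\end{lemma}

\begin{proof}
Fix $\sigma>0$. We begin with the rectangle count of K\H ov\'ari, S\'os and Tur\'an \cite{KST}, in its continuous form. Let $F\subset[0,2\pi]^2$ have normalized measure at least $\sigma$. By two applications of the Cauchy--Schwarz inequality, the quadruples $(a,a',b,b')$ such that $\{a,a'\}\times\{b,b'\}\subset F$ form a set of normalized measure at least $\sigma^4$. The function $(\sin a-\sin a')(\sin b-\sin b')$ vanishes only on a null set. So there is $\mu>0$, depending only on $\sigma$, such that this function has absolute value at least $\mu$ on one of these quadruples. Exchanging $b$ and $b'$ if needed, we find $(a,b),(a',b')\in F$ with
\begin{equation}\label{rect}
(\sin a-\sin a')(\sin b-\sin b')\leq-\mu .
\end{equation}

Below, $C$ denotes constants that depend only on $m$. Cover $K$ by at most $Cr^{-4m}$ closed cubes of diameter $r^4$. Let $L'$ be the set of points of $L_j$ such that $z$ lies in $K$ and in a given cube. By \eqref{lip}, $L'$ has diameter at most $5r^4$. For $\zeta\in\R^{m-2}$, consider the compact set
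\[
F_\zeta=\{(\xi_1,\eta_2);\ x\in L',\ (z_3,\dots,z_m)=\zeta\}.
\]
(If $m=2$, there is no parameter $\zeta$.) We claim that for large $j$, whatever the cube and $\zeta$, the set $F_\zeta$ has density less than $\sigma$ in every square of the grid $2\pi r^5\Z^2$.

Otherwise, \eqref{rect} gives two points $x,x'\in L'$ with the same coordinates $z_3,\dots,z_m$, such that $|\xi_1-\xi_1'|\leq2\pi r^5$, $|\eta_2-\eta_2'|\leq2\pi r^5$ and
\[
\Big(\sin\frac{\xi_1}{r^5}-\sin\frac{\xi_1'}{r^5}\Big)\Big(\sin\frac{\eta_2}{r^5}-\sin\frac{\eta_2'}{r^5}\Big)\leq-\mu .
\]
The four points that appear in \eqref{two} are at distance at most $5r^4$ from $x$, and $z(x)\in K$. For large $j$, we therefore have $\chi_j^+=1$ and $\chi_j^-=0$ at these points. So $P_j$ contributes at most $-\mu r^8$ to the left-hand side of \eqref{two}. The term $\xi\cdot\eta$ contributes
\[
\sum_{i=1}^m(\xi_i-\xi_i')(\eta_i-\eta_i')\leq2\cdot2\pi r^5\cdot5r^4=20\pi r^9,
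\]
because the terms with $i\geq3$ are equal to $-(\xi_i-\xi_i')^2$. We obtain $20\pi r^9-\mu r^8\geq-2r^9$, which is false for large $j$. This proves the claim.

The set $F_\zeta$ meets at most $Cr^{-2}$ squares of the grid, so its area is at most $C\sigma r^8$. It is empty unless $\zeta$ lies in a set of measure at most $Cr^{4(m-2)}$. By Fubini's theorem, $\Gamma(L')$ has measure at most $C\sigma r^{4m}$. Summing over the cubes gives the bound $C\sigma$, and $\sigma$ is arbitrary.
\end{proof}

\begin{lemma}\label{Ljac}
Almost everywhere, we have
\[
(1-u_{11})u_{22}+u_{12}^2=0\ \text{ in }U_+\qquad\text{and}\qquad(1-u_{22})u_{11}+u_{12}^2=0\ \text{ in }U_- .
\]
\end{lemma}

\begin{proof}
The first expression is the Jacobian determinant of
\[
G(z)=\Gamma(z-u(z),u(z))=(z_1-u_1(z),u_2(z),z_3,\dots,z_m).
\]
Suppose that $G$ has an invertible derivative $J$ at a point $z_0\in U_+$. Choose $\rho>0$ so small that the closed ball with center $z_0$ and radius $2\rho$ lies in $U_+$, and that $|J^{-1}(G(z)-G(z_0))-(z-z_0)|\leq\rho/4$ on this ball. By \eqref{conv}, for large $j$,
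\begin{equation}\label{near}
x\in L_j,\ |z-z_0|\leq2\rho\quad\Longrightarrow\quad|J^{-1}(\Gamma(x)-G(z_0))-(z-z_0)|\leq\rho/2 .
\end{equation}
Let $\beta:\R^m\to[0,1]$ be continuous, equal to $1$ for $|z-z_0|\leq\rho$ and to $0$ for $|z-z_0|\geq2\rho$. For $y$ in the open set $Y=\{y;\ |J^{-1}(y-G(z_0))|<\rho/2\}$, the map
\[
\Phi(x)=h_{z_0}(z)+\beta(z)\big[J^{-1}(\Gamma(x)-y)-(z-z_0)\big]
\]
is admissible, so it vanishes at some $x\in L_j$. As $h_{z_0}$ vanishes only at $z_0$, this point satisfies $|z-z_0|<2\rho$, and so $h_{z_0}(z)=z-z_0$. By \eqref{near} the bracket has norm less than $\rho$. Hence $|z-z_0|<\rho$, then $\beta(z)=1$, and finally $\Gamma(x)=y$.

Thus $\Gamma(L_j\cap\{|z-z_0|\leq\rho\})$ contains $Y$ for all large $j$, which contradicts Lemma \ref{Lsmall}. For $U_-$, we exchange the indices $1$ and $2$ and use $\chi_j^-$, both here and in Lemma \ref{Lsmall}.
\end{proof}

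\subsection{The two constraints exclude the intermediate slopes}

By \eqref{zeroone}, all the terms in Lemma \ref{Ljac} are non-negative. So $u_{12}=u_{21}=0$ almost everywhere in $B_3$. For almost every $\zeta\in\R^{m-2}$ with $|\zeta|<1$, we can then write
\[
u_1(s,t,\zeta)=p(s),\qquad u_2(s,t,\zeta)=q(t)\qquad\text{for }(s,t)\in(-2,2)^2,
\]
where $p$ and $q$ are Lipschitz and satisfy, for almost every $(s,t)$,
\begin{equation}\label{alt}
\begin{aligned}
|s-t|<1&\ \Longrightarrow\ p'(s)=1\ \text{ or }\ q'(t)=0,\\
|s-t|>1&\ \Longrightarrow\ p'(s)=0\ \text{ or }\ q'(t)=1 .
\end{aligned}
\end{equation}
Call $s\in(0,1)$ \emph{good} if $p'(s)$ exists and \eqref{alt} holds for almost every $t$. Almost every $s$ is good. Let $s\neq\bar s$ be good. There is an interval of values $t\in(-2,2)$ such that $|s-t|<1<|\bar s-t|$. As $q'(t)$ cannot be both $0$ and $1$, we have $p'(s)=1$ or $p'(\bar s)=0$.

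It follows that $p'=1$ almost everywhere in $(0,1)$, or $p'=0$ almost everywhere in $(0,1)$. Hence $u_1(1,0,\zeta)-u_1(0,0,\zeta)\in\{0,1\}$. By continuity this is also true for $\zeta=0$, which contradicts \eqref{middle}. Proposition \ref{Pcost} is proved. \qed

\section{The fibers of a Finsler metric in a cross-section.}\label{Sfib}

From here on, $P$, $c$ and $\delta$ are those of Proposition \ref{Pcost}. We set $Q=\overline B_6\times\overline B_6$ and $Q'=\overline B_5\times\overline B_5$.

\begin{defi}
Let $\alpha$ be a contact form on $\Sigma$ with Anosov Reeb flow $(\varphi_t)$, and let $\kappa>0$. A \emph{$\kappa$-section} is an embedding $\iota:Q\to\Sigma$, transverse to the flow, such that:
\begin{enumerate}
\item[(S1)] $\iota^*\alpha=-A\,(\partial_\xi c\cdot d\xi+\nu)+dS$ for a constant $A>0$, a function $S$ and a $1$-form $\nu$ with $|\nu|\leq\kappa$;
\item[(S2)] the vectors $(\dot\xi,\dot\eta)$ that $D\iota$ maps into $E^u\oplus\R X$ satisfy $|\dot\xi|\leq\kappa|\dot\eta|$, and those that it maps into $E^s\oplus\R X$ satisfy $|\dot\eta|\leq\kappa|\dot\xi|$;
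\item[(S3)] if $\tilde\iota:Q\to\widetilde\Sigma$ is a lift of $\iota$, the map $(t,x)\mapsto\varphi_t(\tilde\iota(x))$ is injective on $\R\times Q$.
\end{enumerate}
\end{defi}

\begin{proposition}\label{Pobs}
There is $\kappa>0$ such that a contact Anosov flow that has unique axes and admits a $\kappa$-section is not conjugate to any Finsler geodesic flow.
\end{proposition}

We take $\kappa\leq1/100$. One more condition on $\kappa$, involving only $c$ and $\delta$, is imposed in Lemma \ref{Lmono}.

\begin{shyp}
Until the end of the section, $(\varphi_t)$ has unique axes and a $\kappa$-section, and we suppose that it is conjugate to the geodesic flow of a closed Finsler manifold $N$. We lift the conjugacy to $h:\widetilde\Sigma\to S\widetilde N$. We denote by $f:\widetilde\Sigma\to\widetilde N$ the composition of $h$ with the projection, and we identify $Q$ with $\tilde\iota(Q)$.
\end{shyp}

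The map $f$ is equivariant, hence uniformly continuous. The curve $t\mapsto f(\varphi_tx)$ is the geodesic with initial vector $h(x)$. By Lemma \ref{Lmin},
\begin{equation}\label{minim}
d\big(f(\varphi_tx),f(\varphi_{t'}x)\big)=t'-t\qquad\text{for }t\leq t'.
\end{equation}

We follow the geodesic $y_t=f(\varphi_t0)$ that comes from the center of the section. Our object of study is
\[
L_t=\{x\in Q';\ f(\varphi_\tau x)=y_t\ \text{ for some }\tau\in\R\},\qquad\cL=\{(t,x);\ t\in\R,\ x\in L_t\}.
\]
Every $L_t$ contains $0$. By \eqref{minim}, the time $\tau$ is unique, and $|\tau|$ is one of the two distances between $f(x)$ and $y_t$. It follows that $\cL$ is closed in $\R\times Q'$ and that $\tau$ is a continuous function on $\cL$.

\subsection{The weak leaves}

The weak foliations cut $Q$ along two continuous foliations with smooth $m$-dimensional leaves, which we call \emph{plaques}. By (S2), the stable plaque of a point $x\in Q'$ is locally the graph of a $\kappa$-Lipschitz function of $\xi$, and it cannot reach $\{|\eta|=6\}$. So it is the graph of a $\kappa$-Lipschitz map $\overline B_6\to B_6$. We denote by $\ell(x)$ the value of this map at $\xi=0$. The function $\ell$ is continuous on $Q'$, it separates the stable plaques, and
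\begin{equation}\label{label}
|\ell(x)-\eta|\leq5\kappa .
\end{equation}
In the same way, the unstable plaque of a point of $Q'$ is a $\kappa$-Lipschitz graph over the variable $\eta$. By the contraction principle, for $x,x'\in Q'$ the unstable plaque of $x$ meets the stable plaque of $x'$ at exactly one point.

The next lemma is the usual link between the contact form and time shifts. It underlies the interpretation of cross-ratios as symplectic areas, see Otal \cite{Ot} and Hamenst\"adt \cite{Ha}.

\begin{lemma}\label{Lshift}
Let $\sigma$ be a $C^1$ path from $w$ to $w'$ in a weak stable leaf of $\widetilde\Sigma$, and let $a=\int_\sigma\alpha$. Then $\dist(\varphi_{t+a}w,\varphi_tw')\to0$ as $t\to+\infty$, uniformly for paths of bounded length. For a weak unstable leaf, the same holds as $t\to-\infty$.
\end{lemma}

\begin{proof}
Let $a(s)$ be the integral of $\alpha$ on $\sigma|_{[0,s]}$. The path $s\mapsto\varphi_{-a(s)}\sigma(s)$ joins $w$ to $\varphi_{-a}w'$ and is tangent to $\ker\alpha\cap(E^s\oplus\R X)=E^s$. So the flow contracts its length exponentially.
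\end{proof}

\begin{lemma}\label{Linj}
The map $f$ is injective on every weak stable or weak unstable leaf of $\widetilde\Sigma$. In particular, $L_t$ meets every plaque at most once.
\end{lemma}

\begin{proof}
Let $w,w'$ lie in the same weak stable leaf, with $f(w)=f(w')=y$. Let $\gamma,\gamma'$ be their geodesics. By Lemma \ref{Lshift}, $\gamma(T+a)$ and $\gamma'(T)$ are asymptotic for some $a$. Their distances from $y$ are $T+a$ and $T$, so $a=0$. Then, as $T\to+\infty$,
\[
T+1=d(\gamma(-1),\gamma(T))\leq d(\gamma(-1),\gamma'(1))+(T-1)+o(1).
\]
So the curve made of $\gamma|_{[-1,0]}$ and $\gamma'|_{[0,1]}$ is minimizing, and it has no corner. Hence $h(w)=h(w')$ and $w=w'$. The unstable case follows by reversing the time and the metric. The last assertion follows from (S3).
\end{proof}

\subsection{The sets $L_t$ are monotone}

\begin{lemma}\label{Lmono}
If $\kappa$ is small enough in terms of $c$ and $\delta$, every $L_t$ is $(c,\delta)$-monotone.
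\end{lemma}

\begin{proof}
Let $x,x'\in L_t$, with $f(\varphi_\tau x)=f(\varphi_{\tau'}x')=y_t$. Let $w$ be the intersection of the unstable plaque of $x$ with the stable plaque of $x'$. We join $x$ to $w$ in the first plaque above a segment in the variable $\eta$, and $w$ to $x'$ in the second one above a segment in the variable $\xi$. Let $a$ and $b$ be the integrals of $\alpha$ on these two paths.

By Lemma \ref{Lshift}, as $T\to+\infty$, the point $\varphi_{-T}w$ is asymptotic to $\varphi_{-T+a}x$ and the point $\varphi_Tw$ is asymptotic to $\varphi_{T-b}x'$. From \eqref{minim} and the triangle inequality through $y_t$, we get
\[
2T=d\big(f(\varphi_{-T}w),f(\varphi_Tw)\big)\leq(\tau+T-a)+(T-b-\tau')+o(1).
\]
Hence $a+b\leq\tau-\tau'$.

We now compute $a+b$ with (S1). On the first path, the total variation of $\xi$ is at most $12\kappa$. On the second one, the second coordinate stays within $12\kappa$ of $\eta'$. Both paths have length at most $24$. So the integral of $\partial_\xi c\cdot d\xi+\nu$ on their union differs from $c(\xi',\eta')-c(\xi,\eta')$ by at most $C\kappa$, where $C$ depends only on $c$. We obtain
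\[
c(\xi,\eta')-c(\xi',\eta')\leq\frac{\tau+S(x)}{A}-\frac{\tau'+S(x')}{A}+C\kappa .
\]
When we sum along a cycle, the fractions cancel. This gives \eqref{cyc} as soon as $C\kappa\leq\delta$.
\end{proof}

\subsection{The sets $L_t$ for large $|t|$}

\begin{lemma}\label{Lends}
There is $t_0>0$ such that, for $x\in L_t$:
\begin{itemize}
\item if $t\leq-t_0$ and $|\eta|\leq\frac32$, then $|\xi|\leq\frac1{10}$;
\item if $t\geq t_0$ and $|\xi|\leq\frac32$, then $|\eta|\leq\frac1{10}$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove the first assertion. The second one is obtained by exchanging the two foliations and reversing the time.

For $w\in\widetilde\Sigma$ and small $\rho>0$, let $D_\rho(w)$ be the closed ball of radius $\rho$ around $w$ in its weak stable leaf. It is a disc of dimension $m+1=\dim N$ that depends continuously on $w$. By Lemma \ref{Linj} and invariance of domain, $f$ maps its interior onto an open set. By Lemma \ref{Linj} and the compactness of $\Sigma$, the distance from $f(w)$ to $f(\partial D_\rho(w))$ is bounded below by some $\rho'>0$ that does not depend on $w$. As the balls of $\widetilde N$ are connected,
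\begin{equation}\label{open}
f(D_\rho(w))\supset\{y\in\widetilde N;\ d(f(w),y)<\rho'\}.
\end{equation}

There is $C\geq1$ such that $\varphi_T(D_\rho(w))\subset D_{C\rho}(\varphi_Tw)$ for all $T\geq0$. We fix $\rho$ so small that, if $w\in\overline B_2\times\overline B_2$, the orbit of every point of $D_{C\rho}(w)$ meets the stable plaque of $w$ at distance at most $\frac1{25}$ from $w$ in the coordinates of $Q$.

Let $x\in L_t$ with $|\eta|\leq\frac32$. Let $w$ be the intersection of the unstable plaque of $0$ with the stable plaque of $x$. It lies in $\overline B_{6\kappa}\times\overline B_2$. By Lemma \ref{Lshift}, there is a number $a$, bounded independently of $x$ and $t$, such that $\dist(\varphi_{t-a}w,\varphi_t0)$ tends to $0$ uniformly as $t\to-\infty$. So for $t\leq-t_0$ we have $a-t>0$ and $d(f(\varphi_{t-a}w),y_t)<\rho'$.

By \eqref{open}, some $w'\in D_\rho(\varphi_{t-a}w)$ satisfies $f(w')=y_t$. Then $\varphi_{a-t}w'\in D_{C\rho}(w)$. Hence the orbit of $w'$ meets the stable plaque of $w$ at a point $x'\in L_t$ with $|x'-w|\leq\frac1{25}$. By Lemma \ref{Linj}, $x'=x$. Thus $|\xi|\leq6\kappa+\frac1{25}\leq\frac1{10}$.
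\end{proof}

\subsection{The sets $L_t$ are spanning}

\begin{lemma}\label{Lspan}
Every $L_t$ is spanning.
\end{lemma}

\begin{proof}
By (S3), the map $(\tau,x)\mapsto h(\varphi_\tau x)$ is an open topological embedding of $\R\times\operatorname{int}Q'$ into $S\widetilde N$. Let $\Omega$ be the set of pairs $(t,v)$ such that $v$ is a unit vector at $y_t$ that belongs to the image of this embedding. It is an open subset of a sphere bundle over $\R$, which we identify with $\R\times S^m$. The map $(t,x)\mapsto(t,h(\varphi_\tau x))$ is a homeomorphism from $\cL\cap(\R\times\operatorname{int}Q')$ onto $\Omega$. In this way, $L_t\cap\operatorname{int}Q'$ is identified with the open subset $\Omega_t=\{v;\ (t,v)\in\Omega\}$ of $S^m$.

Let $\Phi$ be admissible. Its zeros satisfy $|z|<3$. By Lemma \ref{Lmono} and Proposition \ref{Pcost}(b), those that lie in $L_t$ satisfy $|x|\leq4$. As $\cL$ is closed, these zeros form a compact subset of $\Omega$ when $t$ ranges over a compact interval. So the Brouwer degree of $\Phi:\Omega_t\to\R^m$ at $0$ is defined. By the general homotopy invariance of the degree (see \cite{De}), it does not depend on $t$. It does not depend on $\Phi$ either, because the admissible maps form a convex set. It is therefore enough to show that it is not zero for $\Phi=z$ and $t=-t_0$.

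Consider the homotopy $sz+(1-s)\ell$, $s\in[0,1]$. At one of its zeros in $L_{-t_0}$, we have $|\eta+s\xi|\leq5\kappa$ by \eqref{label}, and $\xi\cdot\eta\geq-10^{-4}$ by Proposition \ref{Pcost}(b). Hence
\[
|\eta|^2=\eta\cdot(\eta+s\xi)-s\,\xi\cdot\eta\leq25\kappa+10^{-4}<1,
\]
and then $|\xi|\leq\frac1{10}$ by Lemma \ref{Lends}. So the zeros stay in a compact subset of $\Omega_{-t_0}$, and $z$ has the same degree as $\ell$. But $\ell$ is continuous and injective on $\Omega_{-t_0}$ by Lemma \ref{Linj}, and $\ell(0)=0$. Its degree is $\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pobs}]
By Lemma \ref{Lspan}, the set $Z_t=L_t\cap\{z=e_1\}$ is never empty. Let $I_-$ be the set of times $t$ such that $Z_t$ has a point with $\eta_1\geq\frac23$, and let $I_+$ be the set of those such that $Z_t$ has a point with $\eta_1\leq\frac13$.

These two sets are closed, because $\cL$ is closed. They cover $\R$ by Proposition \ref{Pcost}(c). They are disjoint, because $Z_t$ has diameter at most $\frac1{50}$ by Proposition \ref{Pcost}(b). Finally, the points of $Z_t$ satisfy $|x|\leq1+\frac1{50}$, so Lemma \ref{Lends} gives $-t_0\in I_-$ and $t_0\in I_+$. This contradicts the connectedness of $\R$.
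\end{proof}

\section{Construction of the flow and conclusion.}\label{Sflow}

Let $\alpha_0$ and $O$ be as in the Main Theorem, and let $\kappa$ be given by Proposition \ref{Pobs}. We denote by $X_0$ the Reeb field of $\alpha_0$ and by $E_0^s$, $E_0^u$ its invariant bundles.

\subsection{The symplectic map generated by the cost}

By Proposition \ref{Pcost}(a), the maps
\[
J_\theta^-(\xi,\eta)=(\xi,\partial_\xi c_\theta)\qquad\text{and}\qquad J_\theta^+(\xi,\eta)=(\partial_\eta c_\theta,\eta)
\]
are local diffeomorphisms of $\R^{2m}$. They equal the identity outside $\{|x|<5\}$, so they are diffeomorphisms. We denote by $(q,p)$ the coordinates of the target. As $(J_\theta^-)^*(p\cdot dq)+(J_\theta^+)^*(q\cdot dp)=dc_\theta$, the map
\[
\psi_\theta=J_\theta^+\circ(J_\theta^-)^{-1}
\]
is symplectic. It is supported in the ball of radius $5$, and $\psi_0$ is the identity.

Let $\mathsf V=\{\dot q=0\}$ and $\mathsf H=\{\dot p=0\}$ be the vertical and horizontal subspaces of $\R^{2m}$. We have
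\begin{equation}\label{VH}
DJ_\theta^-\{\dot\xi=0\}=\mathsf V\qquad\text{and}\qquad DJ_\theta^+\{\dot\eta=0\}=\mathsf H .
\end{equation}
In particular, $D\psi_\theta(\mathsf V)$ is everywhere transverse to $\mathsf H$. This transversality is all that hyperbolicity will require.

\subsection{Insertion in a thin flow box}

Choose a non-periodic point $x_0\in O$. By Darboux's theorem on a transversal tangent to $\ker\alpha_0$ at $x_0$, there are coordinates $(t,q,p)$ centered at $x_0$, defined in $O$ for $|t|\leq3b$ and small $(q,p)$, in which
\[
\alpha_0=dt-p\cdot dq,\qquad X_0=\partial_t .
\]
We identify $\ker\alpha_0$ with $\R^{2m}$ by the projection on $(\dot q,\dot p)$. Since $E_0^u$ and $E_0^s$ are transverse Lagrangian subspaces, the coordinates can be chosen so that $E_0^u=\mathsf V$ and $E_0^s=\mathsf H$ at $x_0$, and hence along $\{q=p=0\}$.

The compactly supported symplectic isotopy $(\psi_\theta)$ is Hamiltonian. After a reparametrization, we get a smooth family of Hamiltonians $H_\theta(t,q,p)$, compactly supported in $(-b,b)\times\{|(q,p)|<9\}$, such that $H_0=0$ and the flow of $H_\theta$ from time $-b$ to time $b$ is $\psi_\theta$. For small $\eps>0$, we put
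\[
H_\theta^\eps(t,q,p)=\eps^2H_\theta(t,q/\eps,p/\eps),\qquad\alpha_\theta=\alpha_0+H_\theta^\eps\,dt .
\]
This form equals $\alpha_0$ outside a compact subset of the tube
\[
\cT=\{|t|<b,\ |(q,p)|<9\eps\},
\]
and $\alpha_\theta-\alpha_0=O(\eps)$ in the $C^1$ norm. In the flow box, the kernel of $d\alpha_\theta$ is spanned by
\[
Y=\partial_t+\partial_pH_\theta^\eps\cdot\partial_q-\partial_qH_\theta^\eps\cdot\partial_p,
\]
and $\alpha_\theta(Y)=1+H_\theta^\eps-p\cdot\partial_pH_\theta^\eps=1+O(\eps^2)$. So $\alpha_\theta$ is a contact form for small $\eps$. Its Reeb field $X_\theta=Y/\alpha_\theta(Y)$ converges uniformly to $X_0$ as $\eps\to0$.

An orbit that enters $\cT$ at $(-b,\eps w)$ leaves it at $(b,\eps\psi_\theta(w))$, after a time at most $3b$. Between an exit and the next entry, it is an orbit of $X_0$. As $x_0$ is not periodic, this excursion lasts at least a time $T_\eps$ such that $T_\eps\to\infty$ when $\eps\to0$.

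\subsection{The new flow is Anosov}

\begin{proposition}\label{PAnosov}
For small $\eps$ and every $\theta\in[0,1]$, the flow of $X_\theta$ is Anosov. As $\eps\to0$, its unstable bundle converges uniformly to $\mathsf V$ on the entrance face of $\cT$, and its stable bundle converges uniformly to $\mathsf H$ on the exit face.
\end{proposition}

\begin{proof}
We use invariant cones. Choose $\lambda>0$ and a continuous norm on $\ker\alpha_0$ for which the flow of $X_0$ expands $E_0^u$ by at least $e^{\lambda t}$, and contracts $E_0^s$ by at least $e^{-\lambda t}$, for all $t\geq0$. Outside $\cT$, we write the vectors of $\ker\alpha_\theta=\ker\alpha_0$ as $v=v^u+v^s$, with $v^u\in E_0^u$ and $v^s\in E_0^s$.

The flow $(\varphi_t)$ of $X_\theta$ preserves $\ker\alpha_\theta$. During one passage through $\cT$, it acts on this bundle by a matrix $\Pi=D\psi_\theta(w)$. These matrices belong to a compact set that does not depend on $\eps$, and they all map $\mathsf V$ transversally to $\mathsf H$. On the two faces, $E_0^u$ and $E_0^s$ converge to $\mathsf V$ and $\mathsf H$. So there is $K\geq1$ such that, for small $\eps$ and every passage,
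\begin{equation}\label{pass}
|v^s|\leq\frac{|v^u|}K\quad\Longrightarrow\quad|(\Pi v)^u|\geq\frac{|v^u|}K\ \text{ and }\ |(\Pi v)^s|\leq K|(\Pi v)^u| .
\end{equation}
We choose $K$ so that the same holds for $\Pi^{-1}$ with $u$ and $s$ exchanged.

For $x\notin\cT$, let $a(x)\in[0,\infty]$ be the time elapsed since the orbit of $x$ last left $\cT$, and define the closed cone
\[
C^u(x)=\{v;\ |v^s|\leq Ke^{-2\lambda a(x)}|v^u|\}.
\]
On the entrance face we have $a\geq T_\eps$. If $Ke^{-2\lambda T_\eps}\leq1/K$, then \eqref{pass} shows that these cones are forward invariant.

An orbit segment of duration $t$ with both ends outside $\cT$ contains at most $1+t/T_\eps$ passages. Along it, a vector $v$ of the cone satisfies
\[
|(D\varphi_tv)^u|\geq\big(Ke^{3\lambda b}\big)^{-1-t/T_\eps}e^{\lambda t}|v^u|\geq\big(Ke^{3\lambda b}\big)^{-1}e^{\lambda t/2}|v^u|
\]
if $\eps$ is small enough. Symmetrically, we define cones $C^s(x)$ with the time until the next entry. They are backward invariant and uniformly expanded in the past.

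For $x\notin\cT$, let $E^u(x)$ be a limit point of the subspaces $D\varphi_t\,E_0^u(\varphi_{-t}x)$, as $t\to+\infty$ with $\varphi_{-t}x\notin\cT$. This $m$-dimensional subspace and all its backward images outside $\cT$ lie in the cones $C^u$. So its non-zero vectors decay exponentially in the past and grow exponentially in the future, with uniform constants. We define $E^s(x)$ symmetrically. Then $E^u(x)\cap E^s(x)=\{0\}$, and $\ker\alpha_\theta=E^u\oplus E^s$ at $x$. It follows that $E^u$ and $E^s$ consist exactly of the vectors that are bounded in the past and in the future respectively, so they are invariant. We extend them to $\cT$ by the flow. As passages take a bounded time, the flow is Anosov.

Finally, on the entrance face, $E^u$ lies in the cone $\{|v^s|\leq Ke^{-2\lambda T_\eps}|v^u|\}$, which shrinks to $\mathsf V$. The exit face is treated in the same way.
\end{proof}

\subsection{Proof of the Main Theorem}

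We take $\theta=1$ and define
\[
\iota:Q\to\Sigma,\qquad\iota(x)=(-b,\eps J_1^-(x)).
\]
Its image lies in the entrance face of $\cT$, which is transverse to $X_1$. We check that for small $\eps$, it is a $\kappa$-section for every $\alpha$ that is $C^2$-close enough to $\alpha_1$. The Reeb field $X$ of such a form is $C^1$-close to $X_1$, so it is Anosov by (A2).

\medskip
\emph{Condition (S1).} We have $\iota^*\alpha_1=-\eps^2\,\partial_\xi c\cdot d\xi$. So (S1) holds for $\alpha_1$ with $A=\eps^2$, $\nu=0$ and $S=0$. Once $\eps$ is fixed, it holds for every $\alpha$ close to $\alpha_1$.

\medskip
\emph{Condition (S2).} The orbit of $\iota(x)$ under $X_1$ leaves $\cT$ at $(b,\eps J_1^+(x))$, and the holonomy between the two faces preserves the weak foliations. By Proposition \ref{PAnosov} and \eqref{VH}, the traces on $Q$ of the weak unstable and weak stable bundles of $X_1$ converge uniformly to $\{\dot\xi=0\}$ and $\{\dot\eta=0\}$ as $\eps\to0$. So (S2) holds for $\alpha_1$ with $\kappa/2$ if $\eps$ is small. By (A2), it holds with $\kappa$ for $\alpha$ close to $\alpha_1$.

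\medskip
\emph{Condition (S3).} If $\eps$ is small and $\alpha$ is close to $\alpha_1$, then $X$ is $C^0$-close to $X_0$ and $\iota(Q)$ has a small diameter. Suppose that an orbit of $X$ in $\widetilde\Sigma$ goes from $\tilde\iota(Q)$ to $\tilde\iota(Q)$ in a time $T>0$. The coordinate $t$ increases along $X$ in the flow box, so $T\geq b$. Projecting this segment to $\Sigma$ and closing it inside $\iota(Q)$, we get a contractible closed pseudo-orbit of $X_0$ with small jumps. By (A3), $X_0$ then has a contractible closed orbit. This is impossible, since the identity has no axis.

\medskip
We now fix $\eps$. By Proposition \ref{PAnosov} and (A2), applied along the path $(\alpha_\theta)$, the flow of $X$ is orbit equivalent to that of $X_0$. So it has unique axes. By Proposition \ref{Pobs}, it is not conjugate to any Finsler geodesic flow.

A canonical time change, given by $a\alpha+\beta$, is Anosov and has the same oriented orbits and the same weak foliations. As $\iota^*\beta$ is exact on $Q$, the embedding $\iota$ is still a $\kappa$-section, with $aA$ in place of $A$. In a connected finite cover, any lift of $\iota$ is a $\kappa$-section, and the flow still has unique axes. So Proposition \ref{Pobs} applies in these cases too. \qed

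\subsection{Proof of the corollary}

Let $\lambda_M$ be the Liouville form of $T^*M$. We apply the above construction to the unit cotangent bundle $\Sigma$ of $M$ and to $\alpha_0=\lambda_M|_\Sigma$. Gray's stability theorem \cite{Ge} gives an isotopy $(\Psi_\theta)$ of $\Sigma$ such that
\[
\Psi_1^*\alpha_1=e^{\mu}\alpha_0,\qquad\text{where}\quad\mu=\int_0^1\Big(\frac{\partial\alpha_\theta}{\partial\theta}(X_\theta)\Big)\circ\Psi_\theta\,d\theta=O(\eps^2).
\]
Let $W=\{s\,p;\ p\in\Sigma,\ 0\leq s\leq e^{\mu(p)}\}$. This domain is fiberwise starshaped, and it converges to the unit codisc bundle as $\eps\to0$. The radial projection identifies $\lambda_M|_{\partial W}$ with $e^\mu\alpha_0$. So the Reeb flow of $\partial W$ is smoothly conjugate to that of $\alpha_1$, which gives the first two assertions.

Suppose that $\Psi$ is a symplectomorphism from $W$ onto the unit codisc bundle of a Finsler manifold $N$. Then $\Psi^*\lambda_N-\lambda_M$ is closed. Moreover, $\Psi$ preserves the orientation of the boundary characteristics, and $\lambda_N$ is positive on them. Hence the Reeb flow of $\Psi^*\lambda_N|_{\partial W}$ is a canonical time change of the Reeb flow of $\partial W$. It is conjugate to the geodesic flow of $N$, which contradicts the Main Theorem. \qed

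\end{document}
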